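# Convergence, oscillation or chaos: a classification of signed interaction graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Smillie's theorem says that bounded solutions of tridiagonal cooperative systems converge. We determine exactly which strongly connected sign patterns of the Jacobian have this property. They are the *spiders*: sign-symmetric trees with at most one branch vertex. Apart from spiders and the monotone feedback rings, every strongly connected sign pattern supports a Smale horseshoe. This includes a tree with six vertices, on which the Jacobian always has real spectrum. We also show that tridiagonal patterns are the only strongly connected ones that guarantee entrainment to periodic forcing.

## 1. Introduction

A *signed digraph* $G$ on $\{1,\dots,n\}$ is given by numbers $\sigma_{ij}\in\{-1,0,1\}$ for $i\ne j$. It has an edge $j\to i$ when $\sigma_{ij}\neq0$. A *$G$-system* is an equation
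$$\dot x=f(x),\qquad f\in C^2(\mathbb R^n,\mathbb R^n),\qquad \operatorname{sgn}\frac{\partial f_i}{\partial x_j}(x)=\sigma_{ij}\quad\text{for all }x\text{ and all }i\ne j .$$
As in the classical theorems below, nothing is assumed about $\partial f_i/\partial x_i$. Systems on an open box reduce to this setting by changing each coordinate separately. "Bounded" refers to $t\ge0$.

We ask what the graph alone implies about the dynamics. The answer involves the following graphs.

* A *symmetric tree* has $\sigma_{ij}=\sigma_{ji}$, and its underlying undirected graph is a tree. A *branch vertex* has at least three neighbours. A symmetric tree is a *path* if it has no branch vertex, and a *spider* if it has at most one.
* A *ring* is either a 2-cycle with edges of opposite signs, or a directed cycle through all $n\ge3$ vertices together with any subset of the reversed edges. Each reversed edge must have the sign of the edge it reverses.

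### Previous results

For paths, Smillie [18] proved that every bounded solution converges to an equilibrium. Smith [19] proved *entrainment*: if $f$ also depends $T$-periodically on time, then every bounded solution converges to a $T$-periodic one. Fiedler and Gedeon [6] found a Lyapunov function. Margaliot and Sontag [15] derived the theorems of Smillie and Smith for $C^1$ systems from Schwarz's theory of totally positive differential systems [16]. Weiss and Margaliot [22] weakened the strictness of the coupling.

For rings, the *Poincaré–Bendixson property* holds: if the $\omega$-limit set of a bounded solution contains no equilibrium, then it is a periodic orbit. This is classical for $n=2$ and is due to Mallet-Paret and Smith [14] when there are no reversed edges. For the general case see [3, 13, 23], [11, §4], and the account in [7, §1].

For trees other than paths, convergence results were known for equations of special algebraic form, such as neural network and Lotka–Volterra equations [2, 5]. Grossberg's consensus theorem [8] treats equations that can be viewed as a singular limit of a star. To my knowledge, paths were the only strongly connected graphs known to force convergence for arbitrary nonlinearities.

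In the negative direction, Smale [17] embedded arbitrary dynamics in competitive systems on complete graphs. Takáč [21] constructed stable subharmonic solutions of cooperative systems.

### New results

A *horseshoe* is a compact hyperbolic invariant set on which the return map to a cross-section is conjugate to the full shift on two symbols. It has positive entropy, contains infinitely many periodic orbits, and violates the Poincaré–Bendixson property.

**Theorem 1.** *Let $G$ be strongly connected.*

*(a) If $G$ is a spider, every bounded solution of every $G$-system converges to an equilibrium.*

*(b) If $G$ is a ring, every $G$-system has the Poincaré–Bendixson property, and some $G$-system has a nonconstant periodic solution.*

*(c) In every other case, some $C^\infty$ $G$-system has a horseshoe.*

**Corollary 2.** *An arbitrary signed digraph $G$ admits a $G$-system with a nonconstant periodic solution if and only if some strongly connected component of $G$ is not a spider.*

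A *periodic $G$-system* is a $C^2$ equation $\dot x=f(t,x)$ that is $T$-periodic in $t$ and satisfies the sign conditions for every $t$.

**Theorem 3.** *Let $G$ be strongly connected. Every periodic $G$-system entrains if and only if $G$ is a path. For every other $G$, some periodic $G$-system has an exponentially stable $2T$-periodic solution that is not $T$-periodic.*

The new statements are Theorem 1(a) beyond paths, Theorem 1(c), Corollary 2, and the negative part of Theorem 3. The Poincaré–Bendixson property for rings and entrainment for paths are quoted.

On any symmetric tree the Jacobian is diagonally similar to a symmetric matrix. Thus all trees exclude Hopf bifurcation, yet only spiders exclude oscillation. The horseshoes in (c) are not claimed to be attractors. On trees they cannot be, by Hirsch's generic quasi-convergence theorem [20].

By Theorem 3, part (a) cannot follow from an argument that also covers periodic forcing, as the one in [15] does. We apply total positivity instead to one leg of the spider at a time, at suitably chosen maxima of the central coordinate.

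## 2. Convergence on spiders

Assume $n\ge2$, the case $n=1$ being trivial. Changes of sign $x_i\mapsto\pm x_i$ make all edges of a symmetric tree positive.

Call the branch vertex the *hub* (take any vertex if there is none), and let $u$ be its coordinate. Removing the hub leaves *legs* $a=1,\dots,d$. On a leg of length $m$, write the coordinates as $y_1,\dots,y_m$, with a superscript $a$ when needed, and put $y_0=u$. The system is
$$\dot u=f_0(u,y^1_1,\dots,y^d_1),\qquad \dot y_j=g_j(y_{j-1},y_j,y_{j+1}),$$
where the last argument is absent for $j=m$.

Fix a bounded solution $x(t)$, with $\omega$-limit set $K$. For $j<m$, add to $g_j$ a smooth nondecreasing function of $y_{j+1}$ that vanishes on a large interval and tends to $\pm\infty$ at $\pm\infty$. This does not affect $x(t)$ or $K$, and it makes $g_j$ surjective in its last argument.

### 2.1. A comparison lemma

For a vector $W$, let $s^-(W)$ be its number of sign changes after deleting zeros. Let $s^+(W)$ be the largest number of sign changes obtainable by assigning signs to the zeros. The set $\mathcal V=\{s^-=s^+\}$ consists of the vectors in which every zero entry lies between two entries of opposite signs. It is open, and the common value $s(W)$ is locally constant on it.

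We use the following result of Schwarz [16]; see also [15, §§2–3].

> If $\dot W=A(t)W$, where $A(t)$ is continuous and tridiagonal with nonnegative off-diagonal entries, then $s^-(W(t))$ and $s^+(W(t))$ are nonincreasing.

Fix a leg. Given $(c,b)\in\mathbb R^2$, define $r(c,b)=(r_1,\dots,r_m)$ by shooting:
$$r_0=c,\qquad r_1=b,\qquad g_j(r_{j-1},r_j,r_{j+1})=0\quad(1\le j<m).$$
Let $\rho(c,b)=g_m(r_{m-1},r_m)$ be the residual in the last equation. Both $r$ and $\rho$ are $C^2$.

A *reference* is a triple $(c,b,\nu)$ with $\nu=\pm1$ and $\nu\rho(c,b)\ge0$. To a reference and any solution we associate
$$W(t)=\big(-1,\ y_1(t)-r_1,\ \dots,\ y_m(t)-r_m,\ \nu\big).$$

**Lemma 4.**

*(i) On any interval where $u\le c$, both $s^-(W)$ and $s^+(W)$ are nonincreasing.*

*(ii) Any interval of positive length on which $u<c$ contains a time with $W\in\mathcal V$.*

*(iii) If $y_1(t)=b$ and $g_1(c,b,y_2(t))\le0$, then $\nu$ can be chosen so that $W(t)\notin\mathcal V$.*

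*Proof.* Put $w_j=y_j-r_j$, so that $w_0=u-c$. By the mean value theorem,
$$\dot w_j=\alpha_jw_{j-1}+\beta_jw_j+\gamma_jw_{j+1}\quad(j<m),\qquad \dot w_m=\alpha_mw_{m-1}+\beta_mw_m+\rho. \tag{1}$$
The coefficients are continuous, and $\alpha_j,\gamma_j>0$.

(i) Write $w_0=(c-u)\cdot(-1)$ and $\rho=|\rho|\nu$. Then (1) is a system of Schwarz's type for $W$, whose first and last rows are zero.

(ii) Shrink the interval so that each $w_j$ vanishes either identically or nowhere. Suppose $w_j\equiv0$ and the preceding entry of $W$ is nonzero. By (1), the following entry has the opposite sign. Induction on $j$ gives $W\in\mathcal V$.

(iii) If $m\ge2$, the hypothesis gives $w_2(t)\le0$. If $m=1$, it gives $\rho\le0$, and we take $\nu=-1$. In both cases $W(t)$ begins with $-1,0$, followed by a nonpositive entry. ∎

Suppose that $u\le c$ on $[t',t'']$, that $W\in\mathcal V$ at both endpoints, and that $W(t)\notin\mathcal V$ at an intermediate time. Then (i) gives a strict drop:
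$$s(W(t''))\le s^-(W(t))<s^+(W(t))\le s(W(t')). \tag{2}$$

### 2.2. The hub converges

Suppose that $\liminf u<\lambda<U:=\limsup u$. An *excursion* is a compact time interval with $u=\lambda$ at its endpoints and $u>\lambda$ inside.

We can choose excursions $I_1,I_2,\dots$, in increasing order and tending to infinity, whose maxima $c_k=u(t_k)$ tend to $U$ and for which one of the following holds:

* **(A)** $u\le c_k$ on $[\min I_k,\infty)$ for every $k$;
* **(B)** $u<U$ on $[\min I_1,\infty)$.

Indeed, if $u\ge U$ at arbitrarily large times, then $u$ attains its supremum on every half-line. Using half-lines that start at times when $u<\lambda$ gives (A). Otherwise we get (B).

At time $t_k$ we have $\dot u=0$, and therefore
$$0\ge\ddot u=\sum_a\frac{\partial f_0}{\partial y_1^a}\,\dot y_1^a .$$
So $\dot y_1(t_k)\le0$ on some leg. Put $b_k=y_1(t_k)$. Lemma 4(iii) gives a reference $(c_k,b_k,\nu_k)$ whose vector $W_k$ satisfies $W_k(t_k)\notin\mathcal V$.

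Pass to a subsequence along which the leg and $\nu_k=\nu$ are fixed and $b_k\to b$. Then $(U,b,\nu)$ is a reference. Call its vector $W_\infty$.

Since $\dot u$ is bounded, $t_k$ stays a definite distance from the endpoints of $I_k$. Along a further subsequence, $x(\min I_k+\cdot)$ and $x(\max I_k+\cdot)$ converge to solutions whose hub coordinate at time $0$ is $\lambda<U$. Apply Lemma 4(ii), with reference $(U,b,\nu)$, to the first solution just after time $0$ and to the second just before time $0$.

This gives times $t_k'<t_k<t_k''$ in $I_k$ such that $W_\infty(t_k')$ and $W_\infty(t_k'')$ converge to points of $\mathcal V$. Also $W_l-W_\infty\to0$ uniformly in time. Since $s$ is locally constant, there are integers $n',n''$ with
$$s(W_l(t_k'))=n',\qquad s(W_l(t_k''))=n''$$
for all large $k$ and all large $l$, including $l=\infty$.

Applying (2) to $W_k$ gives $n''<n'$. Now apply Lemma 4(i) on $[t_k'',t_{k+1}']$, to $W_k$ in case (A) and to $W_\infty$ in case (B). This gives $n'\le n''$, a contradiction. Hence $u(t)\to U$.

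### 2.3. The limit set consists of equilibria

Let $\bar x$ be a solution in $K$, so that $\bar u\equiv U$. Suppose $\dot{\bar y}_1(0)<0$ on some leg. Put $b=\bar y_1(0)$, and choose $c>U$ with $g_1(c,b,\bar y_2(0))<0$.

By Lemma 4 and (2), the vector $\bar W$ associated with $\bar x$ passes through two points of $\mathcal V$ with different values of $s$. The vector $W(t)$ associated with $x$ accumulates at both points. But $u(t)<c$ eventually, so $s^-(W(t))$ is eventually constant. This is a contradiction.

Replacing $x$ by $-x$ excludes $\dot{\bar y}_1(0)>0$. Thus $\bar y_1$ is constant. The equation $g_1=0$ then makes $\bar y_2$ constant, and so on along each leg.

### 2.4. The limit set is a point

We need a form of the Poincaré lemma.

**Lemma 5.** *Let $F:\mathbb R^{m+1}\to\mathbb R^m$ be a $C^2$ submersion with $F(p)=0$, and let $\alpha$ be a $C^1$ one-form near $p$. Then $\alpha=dS+O(|F|)$ near $p$ for some $C^1$ function $S$. If $d\alpha(p)=0$, the error is $o(|F|)$ as the point tends to $p$.*

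*Proof.* Take $C^2$ coordinates $(\theta,\eta)$ centred at $p$, with $\eta=F$. Write $\alpha=a\,d\theta+b\cdot d\eta$, and put
$$S=\int_0^\theta a(s,0)\,ds+\int_0^1b(\theta,s\eta)\cdot\eta\,ds.$$
With derivatives evaluated at $(\theta,s\eta)$,
$$a-\partial_\theta S=\sum_j\eta_j\int_0^1(\partial_{\eta_j}a-\partial_\theta b_j)\,ds,\qquad b_i-\partial_{\eta_i}S=\sum_j\eta_j\int_0^1(\partial_{\eta_j}b_i-\partial_{\eta_i}b_j)\,s\,ds .$$
The expressions in parentheses are coefficients of $d\alpha$. ∎

Translate $u$ so that $U=0$, and suppose $K$ is not a point. On $K$, each leg satisfies $y=r(0,y_1)$. The values of $y_1^a$ on $K$ form a compact interval $J_a$, and some $J_a$ has interior.

Choose $P\in K$ for which the set
$$\mathcal A=\{a:y_1^a(P)\in\operatorname{int}J_a\}$$
has the largest possible size. Then $\mathcal A\neq\emptyset$. If $Q\in K$ is close to $P$ and $a\notin\mathcal A$, maximality forces $y_1^a(Q)$ to be an endpoint of $J_a$. Hence
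$$y^a(Q)=y^a(P)\qquad(a\notin\mathcal A). \tag{3}$$

For each leg, $F=(g_1,\dots,g_m)$ is a submersion in $(u,y)$, because its derivative in $(y_0,\dots,y_{m-1})$ is triangular with positive diagonal. So $\{F=0\}$ is an arc $\Gamma_a$ near $P$.

For $a\in\mathcal A$, this arc is $b\mapsto(0,r(0,b))$, and $u$ vanishes on it. By Hadamard's lemma, there is a $C^1$ vector function $\ell$ near $P$ with
$$u=\ell\cdot F\qquad(a\in\mathcal A). \tag{4}$$
In particular, $|u|\le C|\dot x|$ near $P$.

**A local energy.** Let $\kappa_0=\partial_uf_0(P)$ and $\kappa_a=\partial_{y_1^a}f_0(P)>0$. On each leg choose $\mu_j>0$ so that, at $P$,
$$\mu_1\,\partial_ug_1=\kappa_a,\qquad \mu_{j+1}\,\partial_{y_j}g_{j+1}=\mu_j\,\partial_{y_{j+1}}g_j .$$
The form $\alpha_a=\sum_j\mu_jg_j\,dy_j-\kappa_au\,dy_1$ then has $d\alpha_a(P)=0$. Lemma 5 gives a function $S_a$ such that, along solutions near $P$,
$$\dot S_a=\sum_j\mu_j\dot y_j^2-\kappa_au\dot y_1+o(|\dot x|^2).$$
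We also have $\ddot u=\kappa_0\dot u+\sum_a\kappa_a\dot y_1^a+o(|\dot x|)$. Put
$$E=\sum_aS_a+uf_0-\tfrac12\kappa_0u^2.$$
Using $|u|\le C|\dot x|$, we obtain, for some $c_0>0$,
$$\dot E=\dot u^2+\sum_{a,j}\mu^a_j(\dot y_j^a)^2+o(|\dot x|^2)\ \ge\ c_0|\dot x|^2 \tag{5}$$
near $P$.

Moreover, $E$ is constant on $K$ near $P$. This follows from (3) and the fact that $dS_a=\alpha_a=0$ on $\Gamma_a$ for $a\in\mathcal A$.

**The legs in $\mathcal A$ drift together.** For $a\in\mathcal A$, apply Lemma 5 to the form $\ell\cdot dy$. By (4), we get a function $\Theta_a$ with
$$\dot\Theta_a=u+O(|\dot x|^2). \tag{6}$$

We claim that $\Theta_a$ increases strictly with $y_1$ along $\Gamma_a$ near $P$. Let $A=\partial_yF(P)$, and let $\psi=\partial_br$ at $P$. Then $\psi_1=1$, and $\psi$ spans the kernel of the irreducible tridiagonal matrix $A$.

Differentiating (4) at $P$ gives $\ell^{\mathsf T}A=0$ and $\ell_1\partial_ug_1=1$. Since $\operatorname{diag}(\mu)A$ is symmetric, $\ell(P)$ is a positive multiple of $(\mu_j\psi_j)_j$. The derivative of $\Theta_a$ along $\Gamma_a$ at $P$ is therefore $\ell\cdot\psi>0$, as claimed.

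**Conclusion.** Take a small closed ball $B$ about $P$ that does not contain $K$. There are time intervals $[s_k,t_k]$, tending to infinity, on which $x\in B$ and for which
$$x(s_k)\to P,\qquad x(t_k)\to Q\in K\cap\partial B.$$
Since $E(Q)=E(P)$, inequality (5) gives $\int_{s_k}^{t_k}|\dot x|^2\,dt\to0$. By (6),
$$\Theta_a(Q)-\Theta_a(P)=\lim_k\int_{s_k}^{t_k}u\,dt\qquad\text{for every }a\in\mathcal A .$$
Thus the differences $y_1^a(Q)-y_1^a(P)$, for $a\in\mathcal A$, are all positive, all negative or all zero. The remaining differences vanish by (3).

But $f_0(P)=f_0(Q)=0$, and $f_0$ is strictly increasing in each $y_1^a$. So all the differences vanish and $Q=P$, a contradiction. This proves Theorem 1(a). ∎

## 3. Rotating cycles

Call a simple directed cycle *rotating* if it has length at least three, or has length two and edges of opposite signs.

**Lemma 6.** *A strongly connected signed digraph is a symmetric tree, is a ring, or contains a rotating cycle that misses some vertex.*

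*Proof.* Every edge lies on a simple cycle. If no cycle is rotating, each edge has a reverse edge of the same sign. The underlying graph then has no cycles, so $G$ is a symmetric tree.

Otherwise, suppose that every rotating cycle visits all vertices, and fix one. Any further edge closes a shorter cycle with an arc of it. This shorter cycle must be a 2-cycle with equal signs. So $G$ is a ring. ∎

**Lemma 7.** *If $G$ contains a rotating cycle, some linear $G$-system has a periodic solution with $x_j=\cos(t+\varphi_j)$ at the vertices of that cycle.*

*Proof.* Number the cycle $1,\dots,k$. Choose the phases so that $d_j=\varphi_{j-1}-\varphi_j$ satisfies $\operatorname{sgn}\sin d_j=\sigma_{j,j-1}$. If all signs agree, then $k\ge3$ and we take $d_j=\pm2\pi/k$ modulo $2\pi$. Otherwise we take small $d_j$ with sum zero. The functions $x_j$ solve
$$\dot x_j=\frac{x_{j-1}-x_j\cos d_j}{\sin d_j}.$$

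At each vertex off the cycle use $\dot x_j=-x_j+\varepsilon\sum_l\sigma_{jl}x_l$. For small $\varepsilon>0$, these equations have a unique sinusoidal response, which stays bounded as $\varepsilon\to0$.

For each further edge $l\to j$ into the cycle, add $\varepsilon\sigma_{jl}(x_l-ax_j-bx_{j-1})$ to the $j$th equation. Choose $a,b$ so that this term vanishes on the solution. For small $\varepsilon$ all signs are correct. ∎

Together with the quoted Poincaré–Bendixson theorem, this proves Theorem 1(b).

## 4. A periodic orbit on a tree

Let $H$ be the symmetric tree with positive edges that has two adjacent vertices $u,v$, leaves $p_1,p_2$ at $u$, and leaves $q_1,q_2$ at $v$. We construct a closed curve first and then fit an $H$-system to it.

### 4.1. An extension lemma

Call a vector *mixed* if it has both a positive and a negative entry. Consider a smooth closed curve $(\xi(t),\eta(t))$ in $\mathbb R\times\mathbb R^d$. Here $\xi$ is the coordinate of a vertex and $\eta$ lists those of its neighbours. We use two conditions.

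* **(F)** Whenever $\xi(t)=\xi(t')$ at distinct times of a period, $\eta(t)-\eta(t')$ is mixed. Whenever $\dot\xi(t)=0$, $\dot\eta(t)$ is mixed.
* **(L)** $d=1$, and $\xi$ has exactly two critical points, both nondegenerate. We have $\dot\eta>0$ at the minimum and $\dot\eta<0$ at the maximum. At each intermediate level of $\xi$, the value of $\eta$ is larger at the upward crossing than at the downward crossing.

Both conditions are invariant under orientation-preserving reparametrization. Each implies that the curve is embedded.

**Lemma 8.** *If (F) or (L) holds, there is a smooth function $F$ on $\mathbb R\times\mathbb R^d$, with all $\partial F/\partial\eta_j>0$, such that $\dot\xi=F(\xi,\eta)$ along the curve.*

*Proof.* Let $\Gamma$ be the curve. Write $z\preceq z'$ if $z,z'$ have the same $\xi$-coordinate and $\eta\le\eta'$ componentwise. Either hypothesis has the following two consequences.

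1. At each time there are $a\in\mathbb R$ and $w\in(0,\infty)^d$ with $\ddot\xi=a\dot\xi+w\cdot\dot\eta$.
2. If $z\preceq z'$ are distinct points of $\Gamma$, then $\dot\xi$ is strictly smaller at $z$ than at $z'$.

By property 1, near each point of $\Gamma$ the function $\dot\xi$ has a smooth extension with positive $\eta$-derivatives. Patch these with a partition of unity. The derivatives of the partition cancel on $\Gamma$, where the extensions agree. We obtain an extension $F_0$ with positive $\eta$-derivatives near $\Gamma$.

On a sufficiently small compact neighbourhood $N$ of $\Gamma$, the function $F_0$ preserves order. Otherwise, violating pairs would converge to points $z\preceq z'$ of $\Gamma$. The case $z\ne z'$ contradicts property 2, and the case $z=z'$ contradicts the positivity of the derivatives.

Define
$$F_1(z)=\max\Big(\{F_0(z'):z'\in N,\ z'\preceq z\}\cup\{\min_NF_0\}\Big).$$
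This function is bounded, upper semicontinuous and order-preserving, and it equals $F_0$ on $N$.

Mollify $F_1$ at scale $\varepsilon$ and add $\varepsilon\sum_j\eta_j$. The result $F_2$ is smooth and has positive $\eta$-derivatives everywhere. As $\varepsilon\to0$, it tends to $F_0$ in $C^1$ on compact subsets of $\operatorname{int}N$.

Let $\chi$ be a cutoff supported in $\operatorname{int}N$ and equal to $1$ near $\Gamma$. For small $\varepsilon$, the function $F=\chi F_0+(1-\chi)F_2$ is as required. ∎

### 4.2. The curve

Choose smooth functions $u,v,p_1$ of a parameter $\theta$, each changing sign under $\theta\mapsto\theta+8$, with the values below. Their only critical points in $[0,8]$ are the starred entries, and these are nondegenerate extrema.

| $\theta$ | 0 | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 |
|---|---|---|---|---|---|---|---|---|---|
| $u$ | $-4$ | $1$ | $2$ | $3^*$ | $0$ | $-1^*$ | $4$ | $5^*$ | $4$ |
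| $v$ | $-1^*$ | $-2$ | $-6^*$ | $0$ | $3$ | | $4^*$ | | $1^*$ |
| $p_1$ | $0$ | | | | | | $-1^*$ | | $0$ |

Define time by $dt=m(\theta)\,d\theta$, with $m$ smooth, positive and $8$-periodic. Put
$$p_2(\theta)=-\frac12\int_\theta^{\theta+8}u\,m .$$
Then $\dot p_2=u$ and $p_2(\theta+8)=-p_2(\theta)$. Take $m$ very large on a short interval about $\theta=5$, where $u<0$. Then
$$p_2>0\quad\text{on }[0,4]. \tag{7}$$

Next let $g(v)=1-e^{-k(v+5)}$. The time average of $v$ is zero, so the average of $g(v)$ is positive for small $k>0$. It is negative for large $k$, because $\min v=-6$. Fix $k>0$ for which it vanishes. By symmetry, $g(-v)$ also has average zero.

We may therefore define periodic functions $q_1,q_2$ by
$$\dot q_1=g(v),\qquad\dot q_2=-g(-v).$$
Thus
$$\dot q_1>0\iff v>-5,\qquad \dot q_2<0\iff v<5. \tag{8}$$
The equations for $p_2,q_1,q_2$ already have the required form. Also $q_1$ and $q_2$ satisfy (L), since $v$ crosses each level $\pm5$ exactly twice, transversally. We check the other three vertices.

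**The leaf $p_1$ satisfies (L).** Its minimum is at $\theta=6$, where $\dot u>0$. A level in $(-1,0]$ is crossed upward in $(6,8]$, where $u\ge4$, and downward in $[0,6)$, where $u<4$. The maximum and the positive levels follow by symmetry.

**The vertex $u$ satisfies (F).** At the critical points $\theta=3,5,7$, the derivatives $\dot p_1$ and $\dot v$ have opposite signs. Now take two parameters with the same value of $u$. Up to symmetry there are three cases.

1. *The value is at least $4$.* Both parameters lie in $[6,8]$, where $p_1$ increases and $v$ decreases.

2. *The parameters satisfy $0<\theta<\theta'<6$.* Then $\theta'>3$. Since $v\le0$ on $[0,3]$ and $v$ increases from $0$ on $[3,6]$, we have $v(\theta)<v(\theta')$. Also $p_1(\theta)>p_1(\theta')$.

3. *The parameters are $\theta$ and $\varphi+8$, with $\theta,\varphi\in(0,6)$.* Then $u(\theta)+u(\varphi)=0$. The difference of the neighbour vectors is
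$$(p_1,p_2,v)(\theta)+(p_1,p_2,v)(\varphi).$$
Its first entry is negative. If $\theta,\varphi\le4$, its second entry is positive by (7). Otherwise we may assume $\varphi>4$. Then $v(\varphi)>3$ and $u(\theta)=-u(\varphi)\le1$. Hence $\theta\notin(1,3]$, so $v(\theta)\ge-2$ and the third entry is positive.

**The vertex $v$ satisfies (F).** At $\theta=0,6,8,14$ we have $\dot q_1>0>\dot q_2$. At $\theta=2$ we have $\dot u>0>\dot q_2$, and at $\theta=10$ we have $\dot q_1>0>\dot u$.

The extreme values $\pm6$ are each attained once per period. Take two parameters with a common value $v=c\in(-6,6)$.

1. *Both lie in $(2,10)$, or both lie in $(10,18)$.* Then $|v|\le4$ between them. So $q_1$ increases and $q_2$ decreases between them, by (8).

2. *They are $\theta$ and $\theta'=\varphi+8$, with $\theta,\varphi\in(2,10)$.* Since $v(\theta)+v(\varphi)=0$, one of $\theta,\varphi$ lies in $(2,3]$, where $u>2$. Also $u>-2$ on $(2,10)$. Therefore
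$$u(\theta)-u(\theta')=u(\theta)+u(\varphi)>0 .$$
If $c\ge0$, then $v\ge-4$ on $[\theta,\theta']$, so $q_1(\theta)<q_1(\theta')$. If $c\le0$, then $v\le4$ on $[\theta',\theta+16]$, so $q_2(\theta)<q_2(\theta')$.

Lemma 8 now supplies the equations for $p_1$, $u$ and $v$. We have proved:

**Proposition 9.** *The curve above is a periodic orbit of a smooth $H$-system.*

## 5. Horseshoes

Call $G$ *chaotic* if some smooth $G$-system has a horseshoe. We use two standard facts.

* Compact hyperbolic sets persist, with conjugate dynamics, under $C^1$-small perturbations [12].
* Compact pieces of a normally hyperbolic critical manifold of a slow–fast system persist. The vector field on the persisting manifold converges in $C^1$ to the reduced one [4].

### 5.1. A criterion

Let $\gamma$ be a periodic solution of a smooth $G$-system, with least period $T$. Let $\pi_i$ be the projection onto $x_i$ and the coordinates $x_j$ with $j\to i$. Assume that, for every $i$,
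$$\dot\gamma_i(0)\ne0,\qquad \pi_i\gamma(t)\ne\pi_i\gamma(0)\quad(0<t<T). \tag{9}$$
Call an edge $j\to i$ *attracting* if $\sigma_{ij}\dot\gamma_i(0)\dot\gamma_j(0)>0$, and *repelling* otherwise.

We describe a displacement $\xi$ from $\gamma(0)$ by the time shifts $\tau_i=\xi_i/\dot\gamma_i(0)$. The transverse directions form the space $V=\mathbb R^n/\mathbb R(1,\dots,1)$.

A *move* along $j\to i$ is the linear map of $V$ that changes only $\tau_i$, by
$$\tau_i\mapsto\tau_j+\lambda(\tau_i-\tau_j).$$
We require $0<\lambda<1$ for an attracting edge and $\lambda>1$ for a repelling edge.

Given a splitting $V=E^+\oplus E^-$, write $\tau^\pm$ for the components of $\tau$. Write $N_{++}$ for the block $E^+\to E^+$ of a linear map $N$.

**Proposition 10.** *Let $G$ be strongly connected and assume (9). Suppose that some product of moves $L$ is hyperbolic, with expanding space $E^+$ and contracting space $E^-$. Suppose that some product of moves $N$ has $\det N_{++}<0$. Then $G$ is chaotic.*

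*Proof.* **Step 1: realizing moves.** A *nonlinear move* replaces $\tau_i$ by $\tau_j+\phi(\tau_i-\tau_j)$. Here $\phi$ is a smooth diffeomorphism of $\mathbb R$, with $0<\phi'<1$ for an attracting edge and $\phi'>1$ for a repelling edge.

Let $M$ be the map induced on $V$ by the monodromy matrix of $\gamma$, and let $\Psi$ be a finite composition of nonlinear moves. We claim that, on any compact set, $M\Psi$ is a $C^1$ limit of rescaled return maps of smooth $G$-systems.

Interpolate linearly between the identity and $\phi$. This exhibits the $l$th move as the time-one map of an equation
$$d\tau_i/ds=h_l(s,\tau_i-\tau_j).$$
The function $h_l$ is nonincreasing in its second argument for an attracting edge, and nondecreasing for a repelling edge. Reparametrize $s$ and truncate $h_l$ monotonically, so that $h_l$ is smooth, bounded, and zero unless $0<s<1$. This can be done without changing $\Psi$ on the compact set.

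Near $\gamma(0)$, use the local coordinates $\theta_i=\gamma_i^{-1}(x_i)$. Let $\chi_i\ge0$ be a cutoff with small support, equal to $1$ near $\pi_i\gamma(0)$. For the $l$th move ($l=1,2,\dots$), along $j\to i$, add to $f_i$ the term
$$\frac\varepsilon\kappa\,\chi_i(\pi_ix)\,\dot\gamma_i(\theta_i)\;h_l\Big(\frac{\theta_i}\kappa-l,\ \frac{\theta_i-\theta_j}\varepsilon\Big).$$
Differentiating $h_l$ in $x_j$ gives a term that is zero or has sign $\sigma_{ij}$. Differentiating $\chi_i$ gives terms of size $O(\varepsilon/\kappa)$, supported in a compact set of values of $\pi_ix$. So for $\varepsilon\ll\kappa$ the result is a $G$-system.

Fix a small $\kappa>0$, put $x=\gamma(t)+\varepsilon\xi$, and let $\varepsilon\to0$. By (9), the equation for $\xi$ on $[0,T]$ converges, locally in $C^1$ with respect to $\xi$, to
$$\dot\xi=Df(\gamma(t))\xi+\sum_l\frac{\dot\gamma_i(t)}\kappa\,h_l\Big(\frac t\kappa-l,\ \frac{\xi_i}{\dot\gamma_i(t)}-\frac{\xi_j}{\dot\gamma_j(t)}\Big)e_i .$$
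Here $i,j$ depend on $l$, and $e_i$ is the $i$th unit vector. As $\kappa\to0$, the time-$T$ map of this equation tends in $C^1_{\rm loc}$ to $\Psi$ followed by the monodromy matrix.

Use the hyperplane $\sum_i\tau_i=0$ as cross-section. At scale $\varepsilon$, the flow lines near $\gamma(0)$ become parallel to $(1,\dots,1)$. So the rescaled return maps tend to $M\Psi$, proving the claim.

**Step 2: a map with a fold.** Perturb the parameters of $N$ so that none of its initial subproducts has a singular $++$ block. This is possible because each such determinant is a polynomial in the parameters and equals $1$ when all parameters are $1$.

Truncate $N$ at the first move at which the determinant becomes negative. As a function of the parameter $\lambda$ of this last move, the product has the form
$$N^\lambda\tau=N^{1}\tau+(\lambda-1)\,\Delta(\tau)\,e_i ,$$
where $\Delta$ is a linear functional. So $\det N^\lambda_{++}$ is affine in $\lambda$, and it has a simple zero at a permitted value $\lambda_0$.

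Take a nonzero $a\in\ker N^{\lambda_0}_{++}$. Then $\Delta(a)\neq0$, since otherwise the determinant would vanish for all $\lambda$. Normalize $\Delta(a)=\pi$.

In the last move use $\phi(z)=\lambda_0z+\delta\sin z$, with $\delta>0$ small. This gives a composition of nonlinear moves
$$\tilde N\tau=N^{\lambda_0}\tau+\delta\sin(\Delta(\tau))\,e_i.$$
The equations
$$(\tilde N\tau)^+=0,\qquad\tau^-=0 \tag{10}$$
have the solutions $0$ and $a$. Both are nondegenerate, because $\det N^{\lambda_0\pm\delta}_{++}\ne0$.

**Step 3: general position.** We show that some product of moves $\Psi_0$ makes $(M\Psi_0)_{++}$ invertible.

Put $D_{ij}\tau=(\tau_j-\tau_i)e_i$. A move along $j\to i$ is $\exp(-(\log\lambda)D_{ij})$. For distinct $i,j,k$,
$$[D_{ij},D_{jk}]=D_{ik}-D_{ij}.$$
By strong connectivity, the matrices $D_{ij}$ of the edges generate the Lie algebra of all matrices with zero row sums. These induce all linear maps of $V$.

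Hence moves with unrestricted parameters $\lambda>0$ generate $GL^+(V)$. For some word $\Psi_0$ in these moves, $\det(M\Psi_0)_{++}$ is therefore a nonzero polynomial in the parameters. It is then nonzero somewhere in the open set of permitted parameters. Fix such a choice and put $M'=M\Psi_0$.

**Step 4: the horseshoe.** This step is an anti-integrable limit in the sense of Aubry and Abramovici [1].

Since $M'_{++}$ is invertible, the relation $z'=M'z$ can be written as $(z^+,z'^-)=B(z'^+,z^-)$ with $B$ linear. The relation $z'=L^kM'L^kz$ has the same form, with $B$ replaced by
$$B_k=C_kBC_k,\qquad C_k=L^{-k}|_{E^+}\oplus L^k|_{E^-}.$$
Note that $B_k\to0$. A sequence $(z_\nu)_{\nu\in\mathbb Z}$ is an orbit of $R_k=L^kM'L^k\tilde N$ exactly when
$$\big((\tilde Nz_\nu)^+,\ z_{\nu+1}^-\big)=B_k\big(z_{\nu+1}^+,\ (\tilde Nz_\nu)^-\big)\qquad\text{for all }\nu .$$
With $B_k$ replaced by $0$, these equations decouple into copies of (10).

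For large $k$, the contraction principle in $\ell^\infty$ gives exactly one orbit uniformly close to each sequence in $\{0,a\}^{\mathbb Z}$. These orbits form a compact invariant set conjugate to the full shift. The linearized equations are uniformly invertible on $\ell^\infty$, so this set is hyperbolic [9, Theorem 7.6.5].

Finally, $R_k$ is conjugate to $M(\Psi_0L^k\tilde NL^k)$. Step 1 and the persistence of hyperbolic sets complete the proof. ∎

### 5.2. The basic chaotic graphs

**Lemma 11.** *The tree $H$ is chaotic.*

*Proof.* Use the orbit of Section 4, with the time origin at a parameter in $(5,6)$ where $3<u<4$. At this time $p_1$ and $q_2$ have negative derivatives, and the other four coordinates have positive derivatives.

The projection condition in (9) follows from (F) or (L) at every vertex except $p_2$. It holds at $p_2$ because this value of $u$ is attained only twice per period, and $\dot p_2=u>0$ on the arc between those times that contains $\theta=7$.

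The edges incident to $p_1$ or $q_2$ are repelling. All other edges are attracting.

To define $L$, first move along $u\to p_1$ and $v\to q_2$ with a large parameter $\Lambda$. Then move along $u\to p_2$, $v\to q_1$ and $v\to u$ with parameter $\frac12$. The eigenvalues of $L$ are $\Lambda$ and $\frac12$. Normalizing $\tau_v=0$, we have
$$E^+=\operatorname{span}(e_{p_1},e_{q_2}),\qquad E^-=\Big\{\tau_{q_2}=0,\ \ \tau_{p_1}=\tfrac{\Lambda-1}{\Lambda-1/2}\,\tau_u\Big\}.$$
As $\Lambda\to\infty$, the projection onto $E^+$ tends to $(\tau_{p_1}-\tau_u,\ \tau_{q_2}-\tau_v)$.

To define $N$, apply the following moves in order. The last column gives their effect on the vector with $\tau_{p_1}=\alpha$, $\tau_{q_2}=\beta$ and all other entries zero.

| Moves | $\lambda$ | Result |
|---|---|---|
| $p_1\to u$ | $3$ | $\tau_u=-2\alpha$ |
| $u\to v$, then $v\to q_1$ | $0$ | $\tau_v=\tau_{q_1}=-2\alpha$ |
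| $p_2\to u$, then $u\to v$ | $0$ | $\tau_u=\tau_v=0$ |
| $q_2\to v$ | $3$ | $\tau_v=-2\beta$ |
| $v\to u$, then $q_1\to v$ | $0$ | $\tau_u=-2\beta,\ \tau_v=-2\alpha$ |

The limiting block $N_{++}$ is $(\alpha,\beta)\mapsto(\alpha+2\beta,\ 2\alpha+\beta)$, with determinant $-3$. The determinant remains negative for large finite $\Lambda$ when the parameters $0$ are replaced by small positive numbers. So Proposition 10 applies. ∎

**Lemma 12.** *Let $G$ have three vertices and the edges $1\to2$, $2\to1$, $j\to3$ and $3\to1$, where $j\in\{1,2\}$ and $\sigma_{12}\sigma_{21}=-1$. Then $G$ is chaotic.*

*Proof.* Take $x_1=\cos t$ and $x_2=\sigma_{21}\sin t$, so that $\dot x_1=\sigma_{12}x_2$ and $\dot x_2=\sigma_{21}x_1$. Let $x_3$ be the periodic solution of $\dot x_3=-x_3+\sigma_{3j}x_j$. Add the edge $3\to1$ as in Lemma 7.

No two of these sinusoids are proportional. We can therefore choose the time origin so that (9) holds and $\sigma_{12}\dot x_2$ and $\sigma_{13}\dot x_3$ have opposite signs. Then the edges $1\to2$ and $3\to1$ both have the type opposite to that of $2\to1$.

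Let $L$ be a move along $j\to3$ composed with a move of the opposite type in the 2-cycle. Both moves preserve the line $\mathbb Re_3$ in $V$, and the eigenvalues of $L$ are their two parameters. So $L$ is hyperbolic and $\dim E^+=1$.

Put $D=D_{12}-D_{21}-D_{13}$. Let $\varsigma=1$ if $2\to1$ is attracting, and $\varsigma=-1$ otherwise. By the Lie–Trotter formula, $\exp(\varsigma tD)$ is a limit of products of moves for every $t>0$.

In the coordinates $(\tau_2-\tau_1,\ \tau_3-\tau_1)$,
$$D=\begin{pmatrix}0&1\\-1&1\end{pmatrix},$$
with eigenvalues $(1\pm i\sqrt3)/2$. At $t=2\pi/\sqrt3$, the exponential is a negative multiple of the identity. A nearby product of moves has $\det N_{++}<0$, so Proposition 10 applies. ∎

### 5.3. Proof of Theorem 1(c)

**Lemma 13.** *A chaotic graph remains chaotic after any of the following operations:*

*(i) adding vertices and signed edges;*

*(ii) replacing an edge $j\to i$ by $j\to w\to i$, with a new vertex $w$ and arbitrary signs;*

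*(iii) replacing a pair of positive edges $u\rightleftarrows v$ by positive edges $u\rightleftarrows w\rightleftarrows v$, with a new vertex $w$.*

*Proof.* (i) Give each new vertex the equation $\dot x_i=-x_i$. Then add $\varepsilon\sigma_{ij}x_j$ to $f_i$ for each new edge. The horseshoe persists for small $\varepsilon>0$.

(ii) Let $\sigma'$ and $\sigma''$ be the signs of $j\to w$ and $w\to i$, and put $\kappa=\sigma''\sigma_{ij}$. Use the equation $\varepsilon\dot w=\sigma'(x_j-\kappa w)$, and replace $x_j$ by $\kappa w$ in $f_i$.

(iii) Use the equation $\varepsilon\dot w=u-2w+v$. Replace $v$ by $2w-u$ in $f_u$, and $u$ by $2w-v$ in $f_v$.

In (ii) and (iii), the new system has the required signs. Its critical manifold is normally hyperbolic and carries the original system. For small $\varepsilon$, the horseshoe persists in the slow manifold and is hyperbolic in the full space. ∎

Now let $G$ be strongly connected and neither a spider nor a ring. By Lemma 6 there are two cases.

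First suppose that $G$ is a symmetric tree with at least two branch vertices. After changes of sign, it contains $H$ with the middle edge possibly subdivided. Lemmas 11 and 13 show that $G$ is chaotic.

Otherwise, a rotating cycle $C$ misses a vertex. Take an edge leaving $C$, followed by a shortest path back to $C$. Label its endpoint on $C$ by $1$. Label its starting point by $2$ if that is a different vertex; if not, label any other vertex of $C$ by $2$. Label one of its vertices outside $C$ by $3$.

The union of $C$ and this detour arises from a graph of Lemma 12 by repeated use of operation (ii). The condition $\sigma_{12}\sigma_{21}=-1$ holds if $C$ has length two. It imposes no restriction if $C$ is longer, since one of the two edges is then subdivided. Lemma 13 shows that $G$ is chaotic. ∎

## 6. Proofs of Corollary 2 and Theorem 3

*Proof of Corollary 2.* Suppose some strongly connected component is not a spider. Then it contains a rotating cycle or is a symmetric tree with at least two branch vertices. In the first case apply Lemma 7. In the second case $G$ is chaotic by Lemmas 11 and 13, and a horseshoe contains periodic orbits.

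Conversely, take a nonconstant periodic solution. Choose a component on which it is nonconstant while all upstream coordinates are constant. On that component it solves an autonomous system with the component's sign pattern. By Theorem 1(a), the component is not a spider. ∎

*Proof of Theorem 3.* For paths this is Smith's theorem [19], in the $C^1$ form of [15, §4]. The invariant compact convex set assumed there can be arranged by modifying the diagonal terms outside a cube containing the given solution.

Suppose $G$ is not a path. It then contains either a rotating cycle or, after changes of sign, a positive symmetric star with three leaves. Call this subgraph $G_0$.

We first find a $\pi$-periodic linear $G_0$-system $\dot z=A(t)z$ with a solution such that $z(t+\pi)=-z(t)$ and each $z_i$ has only isolated zeros. For a rotating cycle, use Lemma 7.

For the star, put $\theta_i=t+2\pi i/3$ for $i=1,2,3$, and take
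$$z_0=\cos3t,\qquad z_i=\sin\theta_i.$$
The product-to-sum identities give
$$\dot z_0=\sum_{i=1}^3(3-2\cos2\theta_i)\,z_i,\qquad \dot z_i=z_0+2\sin(2\theta_i)\,z_i .$$
The coefficients are $\pi$-periodic, and those on the edges are positive.

Now add cubic diagonal terms, as in Takáč's example [21]:
$$\dot x_i=(A(t)x)_i-R\,x_i\big(x_i^2-z_i(t)^2\big).$$
This is a $\pi$-periodic $G_0$-system that has $z$ as a solution. Solutions $\xi$ of its linearization along $z$ satisfy
$$\frac{d}{dt}|\xi|\le\Big(\|A(t)\|-2R\min_iz_i(t)^2\Big)|\xi| .$$
The integral of $\min_iz_i^2$ over a period is positive. For large $R$, the point $z(0)$ is therefore a hyperbolic attracting fixed point of the time-$2\pi$ map. It is not fixed by the time-$\pi$ map.

Add the remaining vertices and edges of $G$ as in Lemma 13(i). Both properties persist for small $\varepsilon$, which proves the theorem with $T=\pi$. ∎

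## References

1. S. Aubry and G. Abramovici, Chaotic trajectories in the standard map. The concept of anti-integrability, *Physica D* 43 (1990), 199–219.
2. M. A. Cohen and S. Grossberg, Absolute stability of global pattern formation and parallel memory storage by competitive neural networks, *IEEE Trans. Systems Man Cybernet.* 13 (1983), 815–826.
3. A. S. Elkhader, A result on a feedback system of ordinary differential equations, *J. Dynam. Differential Equations* 4 (1992), 399–418.
4. N. Fenichel, Geometric singular perturbation theory for ordinary differential equations, *J. Differential Equations* 31 (1979), 53–98. See also [10].
5. B. Fiedler and T. Gedeon, A class of convergent neural network dynamics, *Physica D* 111 (1998), 288–294.
6. B. Fiedler and T. Gedeon, A Lyapunov function for tridiagonal competitive-cooperative systems, *SIAM J. Math. Anal.* 30 (1999), 469–478.
7. M. Gao and D. Zhou, Dynamics of a class of time-period strongly 2-cooperative system: integer-valued Lyapunov function and embedding property of limit sets, arXiv:2401.08137.
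8. S. Grossberg, Competition, decision, and consensus, *J. Math. Anal. Appl.* 66 (1978), 470–493.
9. D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Math. 840, Springer, 1981.
10. M. W. Hirsch, C. C. Pugh and M. Shub, *Invariant Manifolds*, Lecture Notes in Math. 583, Springer, 1977.
11. R. Joly and G. Raugel, A striking correspondence between the dynamics generated by the vector fields and by the scalar parabolic equations, arXiv:1005.1727.
12. A. Katok and B. Hasselblatt, *Introduction to the Modern Theory of Dynamical Systems*, Cambridge University Press, 1995.
13. J. Mallet-Paret and G. R. Sell, The Poincaré–Bendixson theorem for monotone cyclic feedback systems with delay, *J. Differential Equations* 125 (1996), 441–489.
14. J. Mallet-Paret and H. L. Smith, The Poincaré–Bendixson theorem for monotone cyclic feedback systems, *J. Dynam. Differential Equations* 2 (1990), 367–421.
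15. M. Margaliot and E. D. Sontag, Revisiting totally positive differential systems: a tutorial and new results, *Automatica* 101 (2019), 1–14; arXiv:1802.09590.
16. B. Schwarz, Totally positive differential systems, *Pacific J. Math.* 32 (1970), 203–229.
17. S. Smale, On the differential equations of species in competition, *J. Math. Biol.* 3 (1976), 5–7.
18. J. Smillie, Competitive and cooperative tridiagonal systems of differential equations, *SIAM J. Math. Anal.* 15 (1984), 530–534.
19. H. L. Smith, Periodic tridiagonal competitive and cooperative systems of differential equations, *SIAM J. Math. Anal.* 22 (1991), 1102–1109.
20. H. L. Smith, *Monotone Dynamical Systems*, Math. Surveys Monogr. 41, American Mathematical Society, 1995.
21. P. Takáč, Linearly stable subharmonic orbits in strongly monotone time-periodic dynamical systems, *Proc. Amer. Math. Soc.* 115 (1992), 691–698.
22. E. Weiss and M. Margaliot, A generalization of Smillie's theorem on strongly cooperative tridiagonal systems, arXiv:1810.09732.
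23. E. Weiss and M. Margaliot, A generalization of linear positive systems with applications to nonlinear systems: invariant sets and the Poincaré–Bendixson property, *Automatica* 123 (2021), 109358.
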